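\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\conv}{conv}

\title{Untangling Segments from Back to Front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flip replaces two crossing segments by two non-crossing segments on the same four endpoints. Da Fonseca, Gerard, and Rivier proved that if all endpoints but two are in convex position, then $n$ segments can be untangled with $O(t^2n+n\log n)$ flips by choosing only which crossings to remove. Here $t$ is the total degree of the two exceptional points, and the bound is $O(n)$ for tours and red-blue matchings. Their proof uses a different multi-phase procedure for each placement of the two points. We give a short proof that uses one procedure for all placements: the segments are treated once each, from back to front as seen from one exceptional point. It also improves $t^2n$ to $tn$. A separate pigeonhole argument simplifies their bounds with insertion choice and extends them to any number of exceptional points, placed anywhere.
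\end{abstract}

\section{Introduction}

A shortest Euclidean traveling salesman tour has no crossings, but the tours found by heuristics often do. A crossing can be removed by a \emph{flip}, which deletes the two crossing segments and reconnects their four endpoints by two non-crossing segments. A flip may create other crossings. However, it reduces the total length, so repeated flips eventually \emph{untangle} the tour. The same operation applies to spanning trees, matchings, red-blue matchings, and multigraphs, and the question is how many flips it takes.

Van Leeuwen and Schoone~\cite{LS81} proved that every flip sequence on $n$ segments has length $O(n^3)$. For endpoints in convex position the bound is $O(n^2)$, because each flip reduces the number of crossings.

Shorter sequences are possible if we control the flips. In the terminology of~\cite{FGR}, \emph{removal choice} lets us select the crossing, and \emph{insertion choice} lets us select one of the two ways to reconnect. An adversary makes the remaining decisions. Bonnet and Miltzow~\cite{BM16} showed that insertion choice untangles any matching with $O(n^2)$ flips. In convex position, removal choice gives $O(n)$ flips for tours~\cite{OW07} and red-blue matchings~\cite{BMS19}, and $O(n\log n)$ flips for trees~\cite{BMS19} and multigraphs~\cite{FGR}.

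Da Fonseca, Gerard, and Rivier~\cite{FGR} studied the intermediate setting where the endpoints are $P=C\cup T$, with $C$ in convex position and with the degrees in $T$ adding up to $t$. The largest part of their paper proves that, for $|T|\le2$, removal choice needs only $O(t^2n)$ flips on top of the cost of the convex case~\cite[Theorem~4.9]{FGR}. They use four phases when one point of $T$ is inside the hull of $C$, five other phases when both are inside, and three routines when both are outside.

\subsection{New Results}

Our main result is a simpler proof of that theorem, with a stronger bound. Table~\ref{tab} compares it, and the other near-convex bounds proved below, with those of~\cite{FGR}.

\paragraph{Using no choice (Section~\ref{sec:O}).}
For completeness, we reprove the $O(tn^2)$ bound of~\cite{FGR}. The potential is theirs. Weighting it by degrees removes the need for their reduction to matchings.

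\paragraph{Using only removal choice (Section~\ref{sec:R}).}
If $|T|\le2$, then $3tn$ flips suffice once the segments with both endpoints in $C$ are crossing free (Theorem~\ref{thm:main}). The idea is to look at the segments from a point $q\in T$ and to take them from back to front. Each one is flipped with the segments at $q$ until it crosses none of them. These flips only move it into its own shadow, so it never disturbs a segment that is still to be treated. The crossings that it acquires in the shadow are repaired on the spot.

\paragraph{Using insertion choice, alone or with removal choice (Sections~\ref{sec:I} and~\ref{sec:RI}).}
For arbitrary $T$, insertion choice gives $O(tn+n\log n)$ flips, and both choices give $O(tn)$ flips. The two bounds come from one lemma. The first settles the cases of one point inside and of two unseparated points outside the hull, left open in~\cite{FGR}.

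\begin{table}[htb]
\centering\small
\begin{tabular}{|l|ll|ll|}\hline
Choices & \multicolumn{2}{c|}{Bound in~\cite{FGR}} & \multicolumn{2}{c|}{Bound in this paper}\\\hline\hline
None & $tn^2$ & any $T$ & $tn^2$ & any $T$\\\hline
Removal & $t^2n+n\log n$ & $|T|\le2$ & $tn+n\log n$ & $|T|\le2$\\
 & $n$ & same, tours and red-blue & $n$ & same, tours and red-blue\\\hline
Insertion & $tn\log n$ & $T$ separated & $tn+n\log n$ & any $T$\\\hline
Both & $tn$ & $T$ separated & $tn$ & any $T$\\
 & $t^3n$ & $T$ outside, matchings & & \\\hline
\end{tabular}
\caption{Asymptotic upper bounds. ``Separated'' means that $C$ lies in a strip that avoids $T$.}
\label{tab}
\end{table}

Several ingredients are borrowed. Line potentials come from~\cite{LS81}, and their use with insertion choice from~\cite{BM16}. Depth orders are due to Guibas and Yao~\cite{GY80}. The treatment of convex position follows~\cite{BMS19,FGR}. Our pass is related to the farthest-crossing-first rule of~\cite[Lemma~4.2]{FGR}, and the cone in Case~3 of Lemma~\ref{lem:two} is adapted from the sector in the proof of~\cite[Theorem~4.7]{FGR}. Separating subproblems by uncrossed lines is the splitting technique of~\cite{BM16,FGR}. The only result that we use without proof is the convex red-blue bound of~\cite{BMS19}.

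\subsection{Related Reconfiguration Problems}

If every length-reducing exchange of two tour edges is allowed, whether or not they cross, then sequences can be exponentially long~\cite{ERV14}. Another line of work exchanges one edge at a time in a structure that is already crossing free, such as a triangulation~\cite{Law72} or a spanning tree~\cite{BDKUV26}.

\subsection{Overview}

Section~\ref{sec:pre} gives definitions and two elementary facts about flips. Sections~\ref{sec:O} to~\ref{sec:RI} treat the four combinations of choices, and Section~\ref{sec:end} lists open problems. The proof of the main theorem consists of Lemma~\ref{lem:cover} and Section~\ref{sec:R}.

\section{Preliminaries}\label{sec:pre}

\subsection{General Definitions}

Throughout, $S$ is a multiset of $n$ segments whose set of endpoints is $P=C\cup T$. No three points are collinear, $C$ is in convex position, and $t=\sum_{q\in T}\deg(q)$. Flips preserve all degrees. We assume $|C|\ge3$, adding unused points if needed. Factors such as $t$ in asymptotic bounds are read as at least $1$.

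Let $H=\conv(C)$. A point of $T$ is \emph{inner} if it lies in $H$ and \emph{outer} otherwise. For each $z\in C$, fix a line $\tau_z$ that meets $H$ only at $z$ and contains no other point of $P$.

A \emph{chord} joins two points of $C$. A \emph{spoke} of $q\in T$ joins $q$ to a point of $C$, called its \emph{end}. A \emph{bridge} joins two points of $T$. Two segments, or a line and a segment, \emph{cross} if they meet in a single point that is not an endpoint.

A removal strategy for multigraphs copes with both insertions, so it also works for tours, trees, and matchings, red-blue or not. Our strategies refer to earlier moves. Since the game is finite and acyclic, backward induction gives strategies that depend only on the current multiset and use no more flips.

\subsection{Lines and Triangles}

Consider a flip that removes $uu'$ and $vv'$, which cross at $o$, and inserts $uv$ and $u'v'$. For a line $\ell$, let $\Lambda_\ell$ be the number of segments of $S$ that cross $\ell$.

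\begin{lemma}[\cite{LS81}]\label{lem:line}
The flip does not increase $\Lambda_\ell$. It decreases $\Lambda_\ell$ if a removed segment lies on $\ell$.
\end{lemma}
\begin{proof}
If $\ell$ crosses $uv$, then it meets $ou$ or $ov$, so it crosses a removed segment. If $\ell$ crosses both inserted segments, then it crosses both removed ones, since it cannot separate $uu'$ from $vv'$. If $uu'$ lies on $\ell$, then $\ell$ crosses $vv'$ but no inserted segment.
\end{proof}

The flip \emph{covers} the points interior to the triangles $ouv$ and $ou'v'$. Covered points are the only source of new crossings.

\begin{lemma}\label{lem:cover}
Let $s$ be any segment with endpoints in $P$.
\begin{enumerate}
\item[(a)] If $s$ crosses $uv$, then $s$ crosses a removed segment or has an endpoint interior to $ouv$.
\item[(b)] The number of inserted segments crossed by $s$ is at most the number of removed segments crossed by $s$ plus the number of covered endpoints of $s$.
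\end{enumerate}
In particular, a flip that covers no endpoint reduces the number of crossings.
\end{lemma}
\begin{proof}
A segment that enters $ouv$ through $uv$ either ends there or leaves through $ou$ or $ov$. The same holds for $ou'v'$. If $s$ passes through both triangles in this way, then its two exit points lie on different removed segments or both equal $o$. Either way, $s$ crosses both removed segments.
\end{proof}

\section{Untangling with No Choice}\label{sec:O}

\begin{theorem}[\cite{FGR}]
Every flip sequence has length $O(tn^2)$.
\end{theorem}
\begin{proof}
For $x\in T$, let $L_x$ consist of the lines joining $x$ to the other points of $P$. For $x\in C$, let $L_x$ consist of $\tau_x$ and the lines joining $x$ to the points of $T$. With $\chi$ denoting the number of crossings, set
\[\Phi=\chi+\sum_{x\in P}\deg(x)\sum_{\ell\in L_x}\Lambda_\ell=O(tn^2).\]
By Lemma~\ref{lem:cover}(b), a flip changes $\chi$ by at most $-1$ plus the sum of the degrees of the covered points. By Lemma~\ref{lem:line}, $\Phi$ therefore decreases provided that, for each covered $x$, some line of $L_x$ loses a crossing.

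Let $x$ be interior to $ouv$. If one of $x,u,v$ is in $T$, let $\ell$ be a line $xu$ or $xv$ that belongs to $L_x$. Otherwise let $\ell=\tau_x$. In both cases $u$ and $v$ lie in one closed half-plane of $\ell$, not both on $\ell$. The point $o$, and hence $u'$ and $v'$, lie strictly on the other side. So $\ell$ crosses a removed segment and no inserted one.
\end{proof}

\section{Untangling with Removal Choice}\label{sec:R}

We first untangle the chords among themselves. We then describe the back-to-front pass, and apply it to one and to two exceptional points.

\subsection{Upper Bounds for Convex Position}

\begin{lemma}\label{lem:convex}
By flipping only pairs of chords, we can make the chords crossing free with
\begin{enumerate}
\item[(a)] $O(n\log|C|)$ flips, using removal choice;
\item[(b)] $O(n)$ flips, using removal choice, if $S$ is a red-blue matching, or a tour with $|T|\le2$;
\item[(c)] at most $n$ flips, using both choices.
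\end{enumerate}
\end{lemma}
\begin{proof}
Number $C$ along the boundary of $H$. A chord is \emph{active} if it crosses another chord, and a point is active if it is an endpoint of an active chord. The \emph{depth} of a chord is the number of active points numbered strictly between its endpoints. A chord of depth $0$ is inactive. Flips of two chords cover no point of $C$, so inactive chords and points stay inactive.

Let $ab$ be an active chord of minimum depth $d$, and let $x_1,\dots,x_d$ be the active points from $a$ to $b$. By minimality, every active chord at $x_i$ crosses $ab$. Flipping the two inserts either $ax_i$, of depth less than $i$, or $x_ib$, of depth at most $d-i$. For~(c), take $i=1$ and insert $ax_1$, which is inactive. For~(a), take $i=\lceil d/2\rceil$. Each flip then creates an inactive chord or halves the minimum depth.

For~(b), the chords of a red-blue matching form a red-blue matching in convex position. Such a matching on $m$ points can be untangled with at most $m-2$ flips~\cite{BMS19}.

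Now let $S$ be a tour, so $t\le4$, and put $k=t+3$. If $d<k$, we halve as in~(a). Otherwise we reduce the minimum depth below $k$ with one flip, as follows. Orient the tour from $a$ to $b$, and let $I$ consist of the points of $C$ after $a$, up to and including $x_k$. At least $k$ active chords have exactly one endpoint in $I$. An inactive chord with this property crosses neither $ab$ nor the active chord at $x_k$, so it is incident to $a$ or $x_k$. There are at most two of these, and at most $t$ segments are incident to $T$. The tour leaves $I$ as often as it enters, and $k>t+2$, so some active chord leaves $I$. Its tail is some $x_i$ with $i\le k$. A flip in a tour joins the two tails, so flipping this chord with $ab$ inserts $ax_i$. Hence every $O(1)$ flips create an inactive chord.
\end{proof}

\subsection{Pushing Segments from Back to Front}

Fix $q\in T$, and let $q'$ be the other point of $T$, if there is one. The \emph{shadow} of a segment $e$ not incident to $q$ is the convex set of all points $z$ such that $qz$ meets $e$. We say that $e$ \emph{hides} $z$ if $e$ crosses $qz$, that is, if $z$ is interior to the shadow. The following lemma is a version of the depth order of~\cite{GY80}.

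\begin{lemma}\label{lem:order}
Let $B$ be a crossing-free multiset of chords and spokes of $q'$. Assume that $q$ is outer or that $B$ lies in $H$. Then $B$ can be ordered so that no segment meets the interior of the shadow of an earlier one.
\end{lemma}
\begin{proof}
Some ray from $q$ crosses no segment of $B$. If $q$ is outer, take a ray that misses $H$, choosing it on the line $qq'$ if $q'$ exists. If $q$ is inner, extend $B$ to a triangulation of $H$ on the points of $C$, together with $q'$ if $B$ has a spoke. The triangle containing $q$ has a vertex in $C$, and we take the ray through that vertex.

Measure angles around $q$ from this ray, and identify copies of a segment. Each segment occupies an interval of angles, whose lower end is its \emph{start}. Say that $f$ is \emph{behind} $e$ if $f$ meets the interior of the shadow of $e$. Then $f$ is farther than $e$ at all angles interior to both intervals. By induction, it suffices to find a segment with nothing behind it.

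Call a segment \emph{exposed} if no segment is farther at the angles just after its start. Among the segments with the smallest start, the farthest is exposed. Let $e$ be an exposed segment with the largest start. Any segment behind $e$ starts later than $e$. If there are such segments, take those with the smallest start, and let $f$ be the farthest of them. A segment farther than $f$ just after the start of $f$ would also be behind $e$, against the choice of $f$. So $f$ is exposed, which contradicts the choice of $e$.
\end{proof}

\paragraph{Pushes.}
To \emph{push} a segment $e=ab$ away from $q$, flip it with a spoke $qp$ that crosses it, say at $o$. Name $a$ and $b$ so that the inserted segments are $qa$ and $bp$. Replace $e$ by $bp$, and repeat until no spoke of $q$ crosses $e$. If $qa$ is a bridge, we set it aside.

We call $obp$ the \emph{back triangle} of the flip. Both this triangle and the shadow of $bp$ lie in the shadow of $ab$. In particular, $bp$ does not hide $a$, so each flip reduces the number of spokes of $q$ that cross $e$. A push thus takes at most $\deg(q)$ flips.

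\paragraph{Passes.}
A \emph{pass} pushes the segments of $B$ one by one, in the order of Lemma~\ref{lem:order}. The segments not yet pushed are \emph{waiting}, and those that have replaced the pushed ones are \emph{finished}. A point is \emph{marked} if it is the end of a spoke of $q$ or an endpoint of a waiting segment. A push only reconnects $q$ and marked points, so no new point becomes marked. Between pushes we maintain the following invariant.
\begin{enumerate}
\item[(I1)] The waiting and finished segments together are crossing free.
\item[(I2)] No finished segment hides a marked point.
\end{enumerate}
At the end of the pass, the invariant says that the finished segments and the spokes of $q$ are crossing free.

\begin{lemma}\label{lem:push}
Suppose that the invariant holds, and that pushing the next waiting segment $e$ produces $e'$. Then $e'$ hides no marked point and crosses no waiting segment. If $e'$ crosses a finished segment $f$, then an endpoint of $f$ is interior to a back triangle of this push.
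\end{lemma}
\begin{proof}
No spoke of $q$ crosses $e'$. The remaining waiting segments avoid the interior of the shadow of $e$, and hence that of $e'$. This proves the first claim. By~(I1), $f$ does not cross $e$. By~(I2), it crosses no spoke used in the push, since their ends were marked when the push began. Now apply Lemma~\ref{lem:cover}(a) to each flip in turn.
\end{proof}

\subsection{Upper Bound for One Point}

\begin{lemma}\label{lem:one}
Given $m$ crossing-free chords and $d$ spokes of one point $q$, removal choice untangles them with at most $dm$ flips. Any further spoke of $q$ that crosses none of the chords at the start crosses none at the end.
\end{lemma}
\begin{proof}
Perform a pass on the chords. The back triangles lie in $H$, so no point of $C$ is interior to them. By Lemma~\ref{lem:push}, the invariant is preserved. Each push takes at most $d$ flips. The last claim holds because shadows only shrink.
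\end{proof}

\subsection{Upper Bound for Two Points}

Let $T=\{q,q'\}$. We first deal with everything except the bridges.

\begin{lemma}\label{lem:two}
If the chords are crossing free, then with removal choice and at most $2tn$ flips we reach a multiset in which every crossing involves a bridge.
\end{lemma}
\begin{proof}
Name the points so that either $q'$ is inner, or both are outer and $q'\notin\conv(C\cup\{q\})$. This is possible because, if both are outer, one of them is a vertex of $\conv(P)$. Set the bridges aside. Use Lemma~\ref{lem:one} to untangle the chords with the spokes of $q'$, and call the result $B$. Then perform a pass on $B$ from $q$. When pushing a spoke of $q'$, make the first flip at the crossing closest to $q'$.

Suppose that pushing $e$ produces a segment $e'$ that crosses a finished segment. A \emph{repair} is a sequence of flips that untangles $e'$ and the finished segments, and covers neither $q$ nor any marked point. A repair restores the invariant. Indeed, by Lemma~\ref{lem:push} and the invariant, the segments taking part cross no waiting segment and no segment $qz$ with $z$ marked. By Lemma~\ref{lem:cover}(a), this remains true during the repair. We now find a repair in each of three cases.

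\medskip\noindent\textbf{Case 1: $q'$ is inner.}
The back triangles lie in $H$ and in the shadow of $e$, so the only point of $P$ that can be interior to one is $q'$. By Lemma~\ref{lem:push}, $e'$ crosses only spokes of $q'$, and $e$ hides $q'$. Thus $e$ and $e'$ are chords, and no spoke of $q'$ is waiting. The spokes of $q'$ lie in $H$ and do not cross $e$. So they lie, like $e'$, in the closed half-plane bounded by the line of $e$ that avoids $q$.

Push $e'$ away from $q'$. These flips stay in $H$ and in that half-plane, so they cover no point of $P$. Hence the other chords remain uncrossed, and we have a repair with at most $\deg(q')$ flips.

\medskip
In the other two cases both points are outer, so no point of $P$ is interior to $H$. By Lemma~\ref{lem:push}, pushing a chord then needs no repair. So $e$ is a spoke $q'p'$. Let $qp$ be the first spoke flipped with it, and let $o$ be their crossing point.

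\medskip\noindent\textbf{Case 2: the first flip inserts $qq'$ and $pp'$.}
The first back triangle is $opp'$, and the later ones lie in $H$. A finished spoke of $q'$ cannot end inside $opp'$, since it would cross $op$, against~(I2). By Lemma~\ref{lem:push}, the chord $e'$ therefore crosses only chords. Flip crossing chords in any order. These flips cover no point of $P$. By Lemma~\ref{lem:cover}, the spokes remain uncrossed and the number of crossings decreases. This is a repair with at most $n$ flips.

\medskip\noindent\textbf{Case 3: the first flip inserts $qp'$ and $q'p$.}
A spoke of $q$ that crosses $q'p$ would cross $e$ closer to $q'$ than $o$. So the push stops here and $e'=q'p$. By Lemma~\ref{lem:push}, some $x\in C$ is interior to the triangle $oq'p$. Let $K$ be the closed convex cone with apex $o$ whose boundary rays pass through $q'$ and $p$. It contains $e'$ but not $q$, and it has two further properties.

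\emph{Every finished chord lies in $K$ or misses its interior.}
The ray from $o$ through $q'$ misses $H$ beyond $q'$, because $o\in\conv(C\cup\{q\})$ and $q'$ is not in this set. The ray from $o$ through $p$ misses $H$ beyond $p$, because it meets the segment $xp'\subseteq H$ before reaching the vertex $p$ of $H$. So a chord can only cross the boundary of $K$ on $oq'\subset e$ or on $op\subset qp$. No finished chord crosses either.

\emph{No marked point is interior to $K$.}
Let $z\in C$ be interior to $K$. Since $q$ lies on the line $op$, the segment $qz$ enters $K$ through the other boundary ray. It does so strictly between $o$ and $q'$, again because $q'\notin\conv(C\cup\{q\})$. Thus $e$ hides $z$, so $z$ is not an endpoint of a waiting segment. By the choice of $o$, it is not the end of a spoke of $q$ either.

Apply Lemma~\ref{lem:one}, from $q'$, to the spoke $e'$ and the finished chords contained in $K$. This takes at most $n$ flips, all within $K$. The other finished chords miss the interior of $K$, and the other finished spokes stay uncrossed by Lemma~\ref{lem:one}. So this is a repair.

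\medskip
Producing $B$ takes at most $\deg(q')\,n$ flips, and the pushes from $q$ take at most $\deg(q)\,n$. Case~1 occurs at most $n$ times, and Cases~2 and~3 occur at most once per spoke in $B$. So the repairs take at most $\deg(q')\,n$ flips in total.
\end{proof}

\begin{lemma}\label{lem:bridge}
If every crossing involves a bridge, then removal choice untangles $S$ with at most $tn$ flips.
\end{lemma}
\begin{proof}
There are at most $t/2$ bridges. As long as a crossing remains, we remove one bridge and restore the hypothesis with at most $2n$ flips.

A bridge can only cross a chord. Flip it with such a chord $ab$, crossed at $o$, and name $a,b$ so that $qa$ and $q'b$ are inserted. Call the other spokes \emph{old}. A \emph{fence} is a line that crosses no chord, such as the line $ab$. We claim that, for each old spoke $q'z$, some fence has $q'z$ and $qa$ in opposite closed half-planes.
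\begin{itemize}
\item If $q'$ is inner, take the line $ab$. The spoke $q'z$ lies in $H$ and does not cross the chord $ab$.
\item If $\tau_z$ separates $q'$ from $H$, take $\tau_z$. Since $o\in H$ lies between $q'$ and $q$, the point $q$ is on the side of $H$.
\item Otherwise $q'$ is outer and on the same side of $\tau_z$ as $H$. The line $q'z$ then meets $H$ only within the spoke $q'z$, so it crosses no chord, not even $ab$. Both $a$ and $q$ lie in its closed half-plane that contains $o$. Take this line.
\end{itemize}
Let $K$ be the intersection of the closed half-planes containing $q$ that are bounded by these fences or by the line $ab$. Then $qa\subseteq K$. Apply Lemma~\ref{lem:one} to $qa$ and the chords contained in $K$. The resulting segments lie in $K$, so a fence separates them from each other chord and from each old spoke of $q'$. They cross no old spoke of $q$ by Lemma~\ref{lem:one}.

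Treat $q'b$ symmetrically. The two operations take place on opposite sides of the line $ab$, so they do not interfere. Each uses fewer than $n$ flips.
\end{proof}

Let $\kappa(S)$ be the number of flips that removal choice needs to make the chords of $S$ crossing free, flipping only pairs of chords.

\begin{theorem}\label{thm:main}
Let $|T|\le2$, with the points of $T$ placed anywhere. Removal choice untangles $S$ with at most
\[\kappa(S)+3tn\]
flips. In particular, $O(tn+n\log|C|)$ flips suffice for multigraphs, matchings, and trees, and $O(n)$ flips suffice for tours and red-blue matchings.
\end{theorem}
\begin{proof}
Untangle the chords. Then apply Lemma~\ref{lem:one} if $|T|=1$, or Lemmas~\ref{lem:two} and~\ref{lem:bridge} if $|T|=2$. The explicit bounds follow from Lemma~\ref{lem:convex}, since $t\le4$ for tours and matchings.
\end{proof}

The term $\kappa(S)$ is the cost that the convex term $\mathbf D^{\mathtt R}_{\mathtt{Convex},\Gamma}(n)$ pays for in~\cite[Theorem~4.9]{FGR}, and we read that term in this way. For multigraphs and both kinds of matchings, the chords are themselves a convex instance of the same kind. The chords of a tour or a tree need not form a tour or a tree, which is why Lemma~\ref{lem:convex} bounds their cost directly. It matches the known convex bounds in both cases. A future improvement for convex trees would have to cover such forests to be usable here or in~\cite{FGR}.

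\section{Untangling with Insertion Choice}\label{sec:I}

From now on, $T$ is arbitrary. We cut the plane into empty cells with at most three sides. Of the four endpoints of a crossing, two must then lie on or beyond the same side, and we join those two.

\begin{lemma}\label{lem:cells}
Let $\Delta$ be a triangulation of $C$, and let $X$ be the number of crossings between chords of $S$ and edges of $\Delta$. Insertion choice untangles $S$ with $O(X+tn)$ flips.
\end{lemma}
\begin{proof}
Extend each side of $H$ in the counterclockwise direction, cutting the exterior of $H$ into wedges. The \emph{cells} are these open wedges and the open triangles of $\Delta$. Let $L$ be the set of lines through the edges of $\Delta$. While a point of $T$ lies in a cell, add to $L$ the line joining it to a corner of that cell, and split the cell into two triangles or two wedges. In the end no cell contains a point of $P$, and each is an intersection of at most three open half-planes bounded by lines of $L$. Every point of the plane lies in a cell or on a line of $L$.

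Let $\nu$ be the number of segments of $S$ that lie on no line of $L$, and set $\Phi=\nu+2\sum_{\ell\in L}\Lambda_\ell$. The $O(|C|)$ lines of $\Delta$ have $X$ crossings with chords, and each crosses at most $t$ other segments. Each of the at most $|T|$ added lines crosses at most $n$ segments. So initially $\Phi=O(X+tn)$. We show that every crossing has an insertion that decreases $\Phi$.

If $j\ge1$ of the two removed segments lie on lines of $L$, then any insertion works. By Lemma~\ref{lem:line} the sum drops by at least $j$, while $\nu$ grows by at most $j$.

Otherwise $\nu$ cannot grow. We claim that the removed segments can be named $uu'$ and $vv'$ so that $u',v'$ lie in an open half-plane bounded by some $\ell\in L$, while $u,v$ do not. If the crossing point $o$ lies on a line of $L$, take that line. If $o$ lies in a cell, then each of the four endpoints misses one of its at most three half-planes, so two endpoints $u,v$ miss the same one. This half-plane contains $o$. Hence $u$ and $v$ belong to different segments, and it contains $u'$ and $v'$.

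Insert $uv$ and $u'v'$, neither of which crosses $\ell$. If $u$ or $v$ is off $\ell$, then $\Lambda_\ell$ decreases. Otherwise $uv$ lies on $\ell$, and $\nu$ decreases.
\end{proof}

\begin{theorem}
For any $T$, insertion choice untangles $S$ with $O(tn+n\log|C|)$ flips.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cells} to the balanced triangulation, as used for ray shooting in~\cite{CEG94}. Number $C$ as $p_1,\dots,p_m$ along the boundary of $H$. Starting from $p_1p_m$, place on each edge $p_ip_j$ with $j\ge i+2$ the triangle with apex $p_{\lfloor(i+j)/2\rfloor}$, and recurse. A chord crosses $p_ip_j$ only if it has an endpoint $p_h$ with $i<h<j$. For a given $h$, this holds for at most one edge on each of the $O(\log m)$ levels. Thus $X=O(n\log|C|)$.
\end{proof}

\section{Untangling with Both Choices}\label{sec:RI}

\begin{theorem}
For any $T$, removal and insertion choices together untangle $S$ with $O(tn)$ flips.
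\end{theorem}
\begin{proof}
Make the chords crossing free with at most $n$ flips, by Lemma~\ref{lem:convex}(c). Extend them to a triangulation $\Delta$ of $C$, and apply Lemma~\ref{lem:cells} with $X=0$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:end}

One back-to-front pass proves the removal bound for two exceptional points, and one decomposition into cells proves the bounds that use insertion choice. Pushes and Lemma~\ref{lem:push} make no use of convexity, which serves only to provide the depth order, the repairs, and the treatment of bridges. We do not know how to keep the repairs cheap when $|T|\ge3$. Is there a bound of $\kappa(S)+t^{O(1)}n$ with removal choice for every $T$?

Two questions of~\cite{FGR} also remain open. The first is whether the factor $\log n$ is needed in convex position when only one choice is available. The second is whether the cubic bound for general position can be improved without insertion choice.

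\end{document}
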